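\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\begin{document}

\title{{\bf Which class fields of imaginary quadratic fields are generated by solutions of the quartic Fermat equation?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lynch and Morton solved $x^4+y^4=1$ in the Hilbert class field, and in the ring class fields $\Omega_f$ of odd conductor, of every imaginary quadratic field $K$ of discriminant $-d\equiv 1$ (mod $8$). It is shown here that their construction has a counterpart for every $K$ when $8\mid f$, and that their theorem has two converses. If $K\ne\Q(i)$ and $f$ is a sufficiently large odd integer composed of primes from a given finite set, then $\Omega_f$ is generated by a solution if and only if $-d\equiv 1$ (mod $8$). Among the fields of prime class number, with finitely many exceptions, the Hilbert class field contains a nontrivial solution if and only if $-d\equiv 1$ (mod $8$). An unrestricted converse is false: integral solutions occur in infinitely many Hilbert class fields of each $2$-adic type.
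\end{abstract}

\section{Introduction.}

By a theorem of Aigner [1], the equation
\[ x^4+y^4=1 \tag{1.1}\]
can be solved with $xy\neq0$ in just one quadratic field, namely $\Q(\sqrt{-7})$. Lynch and Morton [15] placed Aigner's solution in an infinite family. To state their result, let $K=\Q(\sqrt{-m})$, with $m>0$ square-free, have discriminant $-d$ and ring of integers $R_K$. Let $\Omega_f$ be its ring class field of conductor $f$, so that $\Sigma=\Omega_1$ is the Hilbert class field. Call a solution of (1.1) {\it nontrivial} if $xy\ne0$, and say that it {\it generates} $\Omega_f$ if $K(x,y)=\Omega_f$. According to [15, Thms.~1.1 and 6.5], if $-d\equiv1$ (mod $8$) and $f$ is odd, then $\Omega_f$ is generated by an integral solution $(\pi,\xi)$ with $(\pi\xi)=(2)$. Morton [18] went on to characterize these solutions as the periodic points of a $2$-adic algebraic function.

Both papers assume that $2$ splits in $K$. We ask what happens in the other fields, and whether the condition on $d$ belongs to the equation or only to the construction. For a finite set $S$ of odd primes, let $\mathcal N_S$ be the set of positive integers all of whose prime factors lie in $S$.

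\head{Theorem 1.1.} Let $K$ be an imaginary quadratic field.

a) If $-d\equiv1$ (mod $8$) or $8\mid f$, then $\Omega_f$ is generated by a solution of (1.1) whose coordinates are units away from $2$. They may be taken to be algebraic integers, except possibly when $-d\equiv1$ (mod $8$) and $f\equiv8$ (mod $16$).

b) Conversely, suppose that $-d\not\equiv1$ (mod $8$) and $K\ne\Q(i)$, and let $S$ be a finite set of odd primes. For all but finitely many $c\in\mathcal N_S$, neither $\Omega_c$ nor $\Omega_{4c}$ is generated by a solution of (1.1). The same is true of $\Omega_{2c}$ if $m\not\equiv10$ (mod $16$).

\bigskip
For example, the field $\Omega_8$ over $\Q(\sqrt{-2})$ is generated by the solution
\[ \Big(\sqrt{\sqrt2-1}\Big)^4+\Big(\sqrt[4]{2\sqrt2-2}\Big)^4=1. \]
Part b) is the substantial half of the theorem. It concerns all solutions, whether or not they are integral or come from complex multiplication. Usually more is true.

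\head{Theorem 1.2.} Let $K$ and $S$ be as in Theorem 1.1b). If $m\not\equiv14$ (mod $16$), the union of the fields $\Omega_c$, $c\in\mathcal N_S$, contains only finitely many solutions of (1.1). If $m\not\equiv10,14$ (mod $16$), so does the union of the fields $\Omega_{4c}$.

\bigskip
Thus, if $d$ is odd and $p$ is an odd prime, (1.1) has infinitely many solutions in $\bigcup_n\Omega_{p^n}$ exactly when $-d\equiv1$ (mod $8$). For Hilbert class fields we prove the following converse.

\head{Theorem 1.3.} For all but finitely many imaginary quadratic fields of prime class number, (1.1) has a nontrivial solution in $\Sigma$ if and only if $-d\equiv1$ (mod $8$).

\bigskip
There is at least one exception. The field $\Q(\sqrt{-283})$ has class number $3$, and its Hilbert class field contains a root $\gamma$ of $X^3+4X+1$, for which
\[ (\gamma+2)^4+2^4=(\gamma-2)^4. \]
Moreover, with no hypothesis on the class number, the existence of an integral solution in $\Sigma$ puts no restriction on the behavior of $2$ in $K$.

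\head{Theorem 1.4.} Let $n\equiv1$ (mod $8$), $n\ne1$, and $K=\Q\big(\sqrt{2(n^2-1)(2-n^2)}\big)$. Then
\[ x=\sqrt{\frac{n+\sqrt{2-n^2}}2},\qquad y=\sqrt{\frac{n-\sqrt{2-n^2}}2} \]
is a nontrivial integral solution of (1.1) in $\Sigma$. Each of the eight possibilities for $K\otimes\Q_2$ occurs for infinitely many of these fields.

\bigskip
Theorem 1.1a) is proved in Section 2. It is an application of the standard theory of Heegner points to the known identification of the Fermat quartic with $X_0(64)$. The converse uses the splitting of the Jacobian into elliptic curves, which has been applied to points of small degree from Faddeev [7] to Gonz\'alez-Jim\'enez [8]. Those arguments require rank $0$. In our towers the root numbers of both elliptic factors can be $-1$ for infinitely many characters. We show in Section 3 that a single element of the decomposition group at $2$ then acts by a prescribed sign on all such characters, and in Section 5 that this is enough.

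The link between these two steps is a nonvanishing theorem for $L$-values, proved in Section 4, together with a theorem of Nekov\'a\v r [19]. When one prime varies, nonvanishing theorems of this kind are due to Vatsal [26], Cornut and Vatsal [4], and Burungale, He, Tian and Ye [2], under various local hypotheses. Since we allow several primes, and allow the level to be ramified in $K$, we give a direct proof. It combines Rohrlich's averaging over Galois conjugates [20] with a sieve bound, in the manner of Holowinsky [11] and Khayutin [13]. Theorem 1.3 is proved in Section 6 by Mazur's control argument [16], and Theorem 1.4 in Section 7.

The natural complete statement would be that, apart from finitely many pairs $(K,f)$, the field $\Omega_f$ is generated by a solution only in the cases of Theorem 1.1a). We do not prove this. Part b) leaves out $\Q(i)$ and one class of even conductors, and its exceptions depend on $K$ and $S$. The exceptions in Theorem 1.3 are not determined by our proof, and we make no claim that there are infinitely many fields of prime class number.

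\section{Solutions from theta constants.}

Let $C$ be the projective curve defined by (1.1). Put $\theta(z)=\sum_{n\in\Z}e^{2\pi in^2z}$. Jacobi's theta constants satisfy
\[ \vartheta_2(8z)=\theta(z)-\theta(4z),\quad \vartheta_3(8z)=\theta(4z),\quad \vartheta_4(8z)=2\theta(16z)-\theta(4z). \]
These are modular forms of weight $1/2$ and trivial character on $\Gamma_0(64)$, with rational Fourier coefficients. As $\vartheta_2^4+\vartheta_4^4=\vartheta_3^4$, the functions
\[ x=\frac{\vartheta_2(8z)}{\vartheta_3(8z)},\qquad y=\frac{\vartheta_4(8z)}{\vartheta_3(8z)} \tag{2.1}\]
define a nonconstant map $X_0(64)\to C$ over $\Q$. Both curves have genus $3$, so it is an isomorphism.

The point $z$ of $X_0(64)$ represents the homothety class of the chain of lattices $\Lambda_k=\Z+2^kz\Z$, $0\le k\le6$. Put $\omega=8z$, and let $e_1,e_2,e_3$ be the values of the Weierstrass function of $\Lambda_3$ at $1/2$, $\omega/2$, $(1+\omega)/2$. Then
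\[ x^4=\lambda=\frac{e_3-e_2}{e_1-e_2},\qquad 256(\lambda^2-\lambda+1)^3=j(\omega)\lambda^2(1-\lambda)^2. \tag{2.2}\]

Suppose first that $f=8c$ and $-dc^2\not\equiv1$ (mod $8$). Write the order of conductor $c$ as $\textsf R_c=\Z+\Z\omega$, with $\omega$ in the upper half-plane. The norms of $\omega$ and $1+\omega$ are not both even, so after a translation we may assume that $1+\omega$ has odd norm. Take $z=\omega/8$ in (2.1).

We have $\Lambda_6=\textsf R_{8c}$. Also $\Lambda_0$ is a module over $\textsf R_{8c}=\Z+8\textsf R_c$, because $8\textsf R_c\subset8\Lambda_0\subset\textsf R_c$. By the main theorem of complex multiplication [23, II.8.2], the Artin symbol of an idele $s$ takes the chain $(\Lambda_k)$ to $(s^{-1}\Lambda_k)$. The stabilizer of our point in the finite ideles is therefore $K^\times\widehat{\textsf R}_{8c}^\times$, and so $K(x,y)=\Omega_{8c}$. Since $j(\omega)$ is an algebraic integer, (2.2) shows that $\lambda$ and $1-\lambda$ are units away from $2$.

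Now let $s^{-1}$ be $1+\omega$ at the places above $2$ and $1$ elsewhere, and let $\sigma$ be the Artin symbol of $s$ on $\Omega_f$. Then $\sigma$ lies in the inertia group of each prime above $2$. (If $2$ splits, use the fact that the diagonal $\Z_2^\times$ acts trivially on ring class fields.) Multiplication by $s^{-1}$ preserves $\Lambda_3$ and sends the class of $1$ in $\Lambda_3/2\Lambda_3$ to that of $1+\omega$. Hence it either interchanges $e_1$ and $e_3$ or permutes the $e_i$ cyclically. Accordingly
\[ \lambda\lambda^\sigma=1\qquad\textrm{or}\qquad\lambda\lambda^\sigma\lambda^{\sigma^2}=-1. \]
In both cases $\lambda$ has valuation $0$ at every prime above $2$. Thus $x$ is a unit and $y$ is an algebraic integer.

It remains to treat $-d\equiv1$ (mod $8$) and $f=c,2c,4c,8c$ with $c$ odd. Taking norms shows that $i\in\Omega_4$ and $\zeta_8\in\Omega_8$. Since $2$ is unramified in $\Omega_c$, the class number formula for orders [5, Thm.~7.24] then gives
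\[ \Omega_{2c}=\Omega_c,\qquad \Omega_{4c}=\Omega_c(i),\qquad \Omega_{8c}=\Omega_c(\zeta_8). \]
Let $(\pi,\xi)$ be the solution in [15, Thm.~6.5], each coordinate of which generates $\Omega_c$ over $K$. The three fields above are generated by $(\pi,\xi)$, $(i\pi,\xi)$ and $(1/\pi,\zeta_8\xi/\pi)$, respectively. This proves Theorem 1.1a). $\square$

\section{The Jacobian and its root numbers.}

In Sections 3--5 we assume that $m>1$ and $m\not\equiv7$ (mod $8$). Then $K_2=K\otimes\Q_2$ is a field. Write $R_p=R_K\otimes\Z_p$ and put
\[ T=K_2^\times/\Q_2^\times(1+4R_2). \]
This group has order $6$ if $2$ is inert, and order $8$ if $2$ is ramified.

Let $E$ be the curve $Y^2=X^3-X$, of conductor $32$. Let $E^{(n)}\cong E^{(-n)}$ be its quadratic twist by $n$, and set $E'=E^{(2)}$. The quotients of $C$ by the three sign changes are $v^2=1-u^4$ (twice) and $v^2=1+u^4$. They give a $\Q$-isogeny
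\[ J=\mathrm{Jac}(C)\sim E^2\times E' \tag{3.1}\]
(see [8, \S3]), under which $\iota:(x,y)\mapsto(-x,-y)$ acts as $-1$ on $E^2$ and as $+1$ on $E'$.

We view a ring class character $\chi$ as an idele class character of $K$, trivial on the ideles of $\Q$. If its conductor is not divisible by $8$, its component $\chi_2$ at $2$ is a character of $T$. Let $W(\chi)=\pm1$ be the root number of $L(E/K,\chi,s)$.

\head{Proposition 3.1.} There is a set $M=M^{-1}$ of characters of $T$ such that, for $\chi$ of conductor not divisible by $8$, we have $W(\chi)=-1$ if and only if $\chi_2\in M$. The set $M$ is empty if $2$ is inert, and has two elements if $2$ is ramified.

\pf Let $\Pi$ be the automorphic representation attached to $E$. We use the theorem of Tunnell [25] and Saito [22] (see also [9]). It states that $W(\chi)=(-1)^k$, where $k$ counts the places $v$ at which $K_v$ is a field, $\Pi_v$ is square-integrable, and $\chi_v$ occurs in the restriction to $K_v^\times$ of the Jacquet--Langlands transfer $\Pi_v'$. Moreover, this restriction is multiplicity free. The infinite place is counted, since $\Pi'_\infty$ and $\chi_\infty$ are trivial. No odd prime is counted, since $E$ has good reduction there. So $W(\chi)=1$ exactly when $\chi_2$ occurs in $\Pi_2'$.

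Let $\mathfrak P$ be the maximal ideal of the maximal order of the quaternion division algebra over $\Q_2$. The representation $\Pi_2$ has trivial central character and odd conductor exponent $5$, so it is supercuspidal. By [3, \S\S54--56], $\Pi_2'$ is trivial on $1+\mathfrak P^4$ and is induced from a character of $L^\times(1+\mathfrak P^2)$, for some ramified quadratic extension $L/\Q_2$. This subgroup has index $12/2=6$. As $1+4R_2\subset1+\mathfrak P^4$, the restriction of $\Pi_2'$ to $K_2^\times$ is a sum of six distinct characters of $T$. Let $M$ consist of the others. It is stable under inversion, because conjugation on $K_2$ inverts $T$ and is induced by an inner automorphism of the algebra. $\square$

\bigskip
Assume for the rest of this section that $2$ is ramified. Norms from $1+4R_2$ are then $\equiv1$ (mod $8$), so the Hilbert symbol defines characters $\psi_n(t)=(n,Nt)_2$ of $T$. The character $\psi_n$ is the component at $2$ of the ring class character belonging to $K(\sqrt n)$. In particular, $\sqrt2\in\Omega_4$.

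\head{Proposition 3.2.} There is an element $t\in T$ such that
\[ \alpha(t)=\varepsilon,\qquad (\alpha\psi_2)(t)=\varepsilon'\qquad\textrm{for both }\alpha\in M, \tag{3.2}\]
where the signs are given by the following table.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$m$ & $M$ & $t$ & $Nt$ mod squares & $\varepsilon$ & $\varepsilon'$\\ \hline
$1$ (mod $8$) & $\{\alpha,\alpha^{-1}\}$ & a square & $1$ & $-1$ & $-1$\\
$5$ (mod $8$) & $\{\psi_{\pm1}\}$ & $\sqrt{-m}$ & $5$ & $+1$ & $-1$\\
$2$ (mod $16$) & $\{\psi_{\pm5}\}$ & $\sqrt{-m}$ & $2$ & $-1$ & $-1$\\
$6$ (mod $16$) & $\{\psi_{\pm1}\}$ & $2+\sqrt{-m}$ & $10$ & $+1$ & $-1$\\
$10$ (mod $16$) & $\{\psi_{\pm2}\}$ & $\sqrt{-m}$ & $10$ & $-1$ & $+1$\\
$14$ (mod $16$) & $\{\psi_{\pm1}\}$ & $2+\sqrt{-m}$ & $2$ & $+1$ & $+1$\\ \hline
\end{tabular}
\end{center}

\pf The root number $w(n)$ of $E^{(n)}$ is $+1$ if the square-free part of $|n|$ is $1,2,3$ (mod $8$), and $-1$ if it is $5,6,7$ (mod $8$) [14, Ch.~II, \S5]. The character of $K(\sqrt n)$ has $L$-function $L(E^{(n)},s)L(E^{(-nm)},s)$. Hence
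\[ \psi_n\in M\iff w(n)w(nm)=-1. \]
If $m\not\equiv1$ (mod $8$), then $K_2\ne\Q_2(i)$ and $\psi_n\ne\psi_{-n}$. The two characters listed in the table satisfy this criterion, so they exhaust $M$. The signs follow from $(-1,2)_2=(-1,5)_2=(2,2)_2=1$ and $(2,5)_2=-1$.

If $m\equiv1$ (mod $8$), then $w(n)=w(nm)$ for all $n$, and no $\psi_n$ lies in $M$. A character of $T$ of order at most $2$ is invariant under conjugation, so by Hilbert's Theorem 90 it factors through the norm and is one of the $\psi_n$. Hence $M=\{\alpha,\alpha^{-1}\}$, where the order of $\alpha$ is divisible by $4$. Choose $s$ with $\alpha(s)=i$ and put $t=s^2$. $\square$

\section{Nonvanishing of central values.}

Fix $S$, and put $\Omega=\bigcup_{c\in\mathcal N_S}\Omega_{4c}$ and $\mathcal G=\Gal(\Omega/K)$. Implied constants in this section may depend on $K$ and $S$.

\head{Proposition 4.1.} For all but finitely many characters $\chi$ of $\mathcal G$ of finite order with $\chi_2\notin M$, some Galois conjugate $\chi'$ of $\chi$ satisfies $L(E/K,\chi',1)\ne0$.

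\bigskip
We first prove an upper bound. Let $\eta$ be the quadratic character of $K$, and let $\Psi$ be the unitary Hecke character of $\Q(i)$ attached to $E$. Put $b_p=a_p(E)/\sqrt p$. Then $b_p=0$ unless $p\equiv1$ (mod $4$), in which case $b_p^2=2+\Psi^2(\mathfrak p)+\Psi^2(\bar{\mathfrak p})$ for a prime $\mathfrak p\mid p$ of $\Z[i]$. As $K\ne\Q(i)$, the prime number theorem for Hecke characters gives
\[ \sum_{\substack{p\le X\\ p\equiv1\,(4)}}\frac{1+\eta(p)}p=\frac12\log\log X+O(1),\qquad \sum_{p\le X}\frac{(1+\eta(p))b_p^2}p=\log\log X+O(1). \]
By the Cauchy--Schwarz inequality,
\[ \sum_{p\le X}\frac{(1+\eta(p))(|b_p|-1)}p\le\Big(\frac1{\sqrt2}-1\Big)\log\log X+O(1). \tag{4.1}\]
Let $\tau$ be the divisor function. Define a multiplicative function $H\le\tau^2$ by $H(p)=|b_p|$ and $H(p^k)=(k+1)^2$ for $k\ge2$.

We use the following form of Henriot's uniform Nair--Tenenbaum bound [10, Cor.~2, with the erratum]. Let $G$ be multiplicative with $0\le G\le\tau^2$. Let $P\in\Z[u]$ be a primitive irreducible quadratic with coefficients $O(X^A)$, having $\rho(p)$ roots modulo $p$. Then, for large $X$,
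\[ \sum_{|u|\le X}G(|P(u)|)\ll_A X(\log\log X)^{O(1)}\exp\Big(\sum_{p\le X}\frac{\rho(p)(G(p)-1)}p\Big). \tag{4.2}\]
(Apply the cited bound on dyadic intervals with $|u|>\sqrt X$, and the divisor bound for smaller $|u|$. The power of $\log\log X$ covers the primes dividing the discriminant or the leading coefficient of $P$.)

\head{Lemma 4.2.} Let $f$ be large, let $F=a_0u^2+a_1uv+a_2v^2$ be a reduced primitive positive form of discriminant $-df^2$, and put
\[ \Theta(U)=\sum_{v\ge1,\ F(u,v)\le U}H(F(u,v)). \]
Then $\Theta(U)\ll_\delta U^{1+\delta}/f$ for all $U\ge1$ and $\delta>0$, and $\Theta(U)\ll (U/f)(\log U)^{-1/4}$ for $U\ge f^{3/2}$.

\pf We have $4a_0F=(2a_0u+a_1v)^2+df^2v^2$, with $|a_1|\le a_0\le a_2$ and $3a_0a_2\le df^2$. The terms of the sum therefore satisfy
\[ v\le Y=\frac2f\sqrt{\frac{a_0U}d},\qquad |u|\le X=2\sqrt{\frac U{a_0}}. \]
Here $Y\le X$ and $XY\ll U/f$, and the sum is empty unless $Y\ge1$. The first estimate follows from the divisor bound.

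Let $U\ge f^{3/2}$, so that $X\gg U^{1/6}$. For fixed $v\le Y$ write $F(u,v)=g_vP_v(u)$ with $P_v$ primitive. The coefficients of $P_v$ are $O(U)$. Since $F$ is primitive, $g_v$ divides both $a_0$ and $v^2$, and hence divides $(a_0,v)^2$. Let $H_v$ be the multiplicative function equal to $\tau^2$ on powers of primes dividing $v$, and to $H$ on other prime powers. Then
\[ H(F(u,v))\le\tau((a_0,v))^4\,H_v(P_v(u)). \]
Apply (4.2) to $H_v$ and $P_v$. For $p\nmid2a_0vdf$ we have $\rho(p)=1+\eta(p)$ and $H_v(p)=|b_p|$. The remaining primes satisfy $\sum1/p\le\log\log\log U+O(1)$. Moreover,
\[ \sum_{v\le Y}\tau((a_0,v))^4\le Y\sum_{r\mid a_0}\frac{\tau(r)^4}r\ll Y(\log\log U)^{16}. \]
By (4.1) we obtain $\Theta(U)\ll XY(\log\log U)^{O(1)}(\log U)^{1/\sqrt2-1}$. This suffices, because $1-1/\sqrt2>1/4$. $\square$

\bigskip
\noindent{\it Proof of Proposition 4.1.} Let $f$ be the conductor of $\chi$. Only finitely many characters have a given conductor, so we may let $f\to\infty$.

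The Euler factor of $L(E/K,\chi,s)$ at $2$ is $1$. Otherwise the irreducible Weil representation of $E$ at $2$ would be induced from an unramified twist of $\chi_2^{-1}$. Its determinant is unramified and $\chi_2$ is trivial on $\Q_2^\times$, so $K_2/\Q_2$ would be unramified. The conductor exponent would then be even, whereas it is $5$. Hence
\[ L(E/K,\chi,s+\tfrac12)=\sum_{(\fa,2f)=1}\frac{b(\fa)\chi(\fa)}{N\fa^{s}}, \]
where the $b(\fa)$ are the normalized coefficients of $L(E/K,s)$. They satisfy $|b(\fa)|\le H(N\fa)$. This $L$-function is self-dual, with conductor $Q^2$, where $Q\asymp f^2$, and root number $+1$. The approximate functional equation [12, Thm.~5.3] reads
\[ L(E/K,\chi,1)=2\sum_{(\fa,2f)=1}\frac{b(\fa)\chi(\fa)}{\sqrt{N\fa}}\,V\Big(\frac{N\fa}Q\Big), \tag{4.3}\]
where
\[ V(u)=\frac1{2\pi i}\int_{(2)}\Gamma(1+s)^2(4\pi^2u)^{-s}\frac{ds}s\ll(1+u)^{-2}. \]

Put $e=24\,h(-d)\prod_{p\in S}p(p^2-1)$. By the class number formula for orders, every prime factor of the order of $\chi$ divides $e$. Average (4.3) over the conjugates of $\chi$ over $\Q(\zeta_e)$, which are the characters $\chi^{1+ek}$. They have the same $Q$, and also the same component at $2$, since $|T|$ divides $24$. The average of $\chi^{1+ek}(\fa)$ is $\chi(\fa)$ if $\chi(\fa)^e=1$, and $0$ otherwise. So averaging restricts (4.3) to the ideals whose class lies in the subgroup $B=\ker\chi^e$ of $\mathrm{Pic}(\textsf R_f)$.

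We claim that $|B|\ll1$. If $p$ is odd and $p^n\,\|\,f$ with $n\ge2$, then $\chi$ is nontrivial on $1+p^{n-1}R_p=(1+pR_p)^{p^{n-2}}$, so $p^{n-1}$ divides its order. The order of $\chi$ is thus $\gg f$, while $|\mathrm{Pic}(\textsf R_f)|\ll f$. This proves the claim.

Every self-conjugate ideal $\fa$ prime to $2f$ has $\chi(\fa)=\pm1$ and survives the averaging. Let $Z(s)$ be the sum of $b(\fa)\chi(\fa)N\fa^{-s}$ over these ideals. For $p\nmid2df$, write $b_p=\alpha_p+\bar\alpha_p$ with $|\alpha_p|=1$, and $z=p^{-2s}$. Whether $p$ splits or is inert, the Euler factor of $Z(s)$ at $p$ is
\[ \frac{1-z^2}{(1-\eta(p)z)(1-z)(1-\alpha_p^2z)(1-\bar\alpha_p^2z)}. \]
Consequently
\[ Z(s)=Z_0(s)\,\frac{L(2s,\eta)\,L(2s,\chi_{-4})\,L(2s,\Psi^2)}{\zeta(4s)}, \]
where $Z_0$ is a product over $p\mid2df$ which is holomorphic, bounded and nonzero for $\mathrm{Re}\,s\ge3/8$. There are only finitely many possibilities for $Z_0$, so $|Z(1/2)|\gg1$. Moving the contour in $V$ to $\mathrm{Re}\,s=-1/8$ shows that the self-conjugate ideals contribute
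\[ 2Z(1/2)+O(Q^{-1/8}). \tag{4.4}\]

For the other ideals, fix a class in $B$, with reduced form $F$ as in Lemma 4.2. Its invertible integral ideals correspond to the pairs $\pm(u,v)\ne(0,0)$ and have norm $F(u,v)$ [5, \S7]. Those with $v=0$ are the multiples $u\fa_0$ of an ideal of norm $a_0$. If one of these remains to be counted, then $\fa_0$ is prime to $2f$ and is not self-conjugate. Then $\fa_0^{|B|}$ has a generator in $\textsf R_f\setminus\Z$, which forces $a_0^{|B|}\ge df^2/4$. These ideals contribute $O_\delta(f^\delta a_0^{-1/2})$, which is $o(1)$ for small $\delta$. By Lemma 4.2, the ideals with $v\ne0$ contribute
\[ \ll\sum_{U=1,2,4,\dots}\frac{\Theta(U)}{\sqrt U\,(1+U/Q)^2}\ll f^{-1/5}+(\log f)^{-1/4}. \]
Since $|B|\ll1$, comparison with (4.4) shows that the average of the central values is nonzero for large $f$. $\square$

\section{Solutions in towers of ring class fields.}

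We need the following case of Nekov\'a\v r's theorem [19, Thm.~A]. Suppose that, for some prime $\ell$, an element of $\Gal(\overline\Q/\Q)$ acts nontrivially on $K$ and has eigenvalues $1$ and $\mu$ on the Tate module $V_\ell(E)$, where $\mu$ is not a root of unity. If $\chi$ is a ring class character with $L(E/K,\chi,1)\ne0$, then the Selmer groups $H^1_f(K,V_\ell(E)\otimes\chi^{\pm1})$ vanish. In particular, $\chi$ does not occur in $E(K^{ab})\otimes\mathbb C$.

The hypothesis holds here. Take $\ell\equiv1$ (mod $4$) with $\ell\nmid d$. The absolute Galois group of $\Q(i)$ acts on $V_\ell(E)$ through $\Z_\ell^\times\times\Z_\ell^\times$. The inertia groups at the two primes above $\ell$ map onto the two factors, and they fix $K$. Since $K\neq\Q(i)$, some automorphism fixes $i$ and is nontrivial on $K$. Multiplying it by inertia elements, we can give it the eigenvalues $1$ and $1+\ell$.

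The set of characters occurring in $E(\Omega)\otimes\mathbb C$ is stable under Galois conjugation, because this representation is defined over $\Q$. When $2$ is ramified, $E'(\Omega)$ is the twist of $E(\Omega)$ by the character of $K(\sqrt2)\subset\Omega$. Proposition 4.1 therefore yields the following.

\head{Proposition 5.1.} All but finitely many characters $\chi$ occurring in $E(\Omega)\otimes\mathbb C$ have $\chi_2\in M$. If $2$ is ramified, all but finitely many of those occurring in $E'(\Omega)\otimes\mathbb C$ have $\chi_2\in M\psi_2$.

\bigskip
Call a set of algebraic points {\it bounded} if their degrees over $K$ are bounded.

\head{Lemma 5.2.} a) A bounded subset of $C(\Omega)$ is finite.

b) Let $A=E$ or $J$, and let $\Gamma$ be a $\mathcal G$-stable subgroup of $A(\Omega)$. If only finitely many characters occur in $\Gamma\otimes\mathbb C$, then $\Gamma$ is bounded.

\pf Only finitely many primes ramify in $\Omega$. By Hermite's theorem, a bounded subset of $C(\Omega)$ is defined over a single number field, so Faltings' theorem gives a).

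An odd prime $\ell\notin S$ which is inert in $K$ splits completely in $\Omega/K$. The torsion of $A(\Omega)$ therefore injects into $A(\mathbb F_{\ell^2})$, and has finite order $r$. Choose a number field $L$, with $K\subset L\subset\Omega$, such that $\Gal(\Omega/L)$ fixes $\Gamma\otimes\mathbb C$. Then $r\Gamma\subset A(L)$, which gives b). $\square$

\bigskip
We let $T$ act on $\Omega$ through the local Artin map.

\head{Proposition 5.3.} Suppose that $2$ is ramified and that $t\in T$ satisfies (3.2) for some signs $\varepsilon,\varepsilon'$. If $\varepsilon'=-1$, then $C(\Omega)$ is finite. If $\varepsilon'=+1$, then all but finitely many solutions of (1.1) in $\Omega$ satisfy
\[ x^t=\varepsilon x,\qquad y^t=\varepsilon y. \]

\pf Put $\kappa=1$ if $\varepsilon=\varepsilon'$, and $\kappa=\iota$ otherwise. In (3.1), $\varepsilon'\kappa$ acts as $\varepsilon$ on $E^2$ and as $\varepsilon'$ on $E'$. By Proposition 5.1, the operator $t-\varepsilon'\kappa$ kills all but finitely many isotypic components of $J(\Omega)\otimes\mathbb C$. Hence $(t-\varepsilon'\kappa)J(\Omega)$ is bounded. Taking the rational point $(0,1)$ as base point, we find that the divisor classes
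\[ [P^t-\varepsilon'\kappa(P)],\qquad P\in C(\Omega), \tag{5.1}\]
form a bounded set.

A smooth plane quartic is not hyperelliptic, so linearly equivalent effective divisors of degree $2$ on $C$ are equal. If $\varepsilon'=-1$, the class (5.1) thus determines the divisor $P^t+\kappa(P)$. Then $P$ is at most quadratic over the field of definition of that class. So $C(\Omega)$ is bounded, and hence finite.

Now let $\varepsilon'=1$. If $P_1\ne P_2$ and $P_1-P_2\sim P_3-P_4$, then $P_1+P_4=P_3+P_2$, whence $P_1=P_3$ and $P_2=P_4$. So the class (5.1) determines the point $\kappa(P)$ whenever $P^t\ne\kappa(P)$. The points with $P^t\ne\kappa(P)$ form a bounded set, which is again finite. $\square$

\head{Lemma 5.4.} The equation $X^4+Y^4=25$ has no solution in $\Q_2(\sqrt{-10})$.

\pf Put $\varpi=\sqrt{-10}$ and normalize the valuation by $v(\varpi)=1$. A unit $u=a+b\varpi$ has $a$ odd. We have $u^2=A+B\varpi$, with $A=a^2-10b^2\equiv\pm1$ (mod $8$) and $B=2ab$. Then
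\[ u^4-1=(A^2-1)-10B^2+2AB\varpi, \]
so $v(u^4-1)=5$ if $b$ is odd, and $v(u^4-1)\ge7$ if $b$ is even. In particular, a sum of two fourth powers of units has valuation $2$. This rules out $v(X)=v(Y)$, so we may suppose that $X$ is a unit and $v(Y)>0$. Then $v(Y^4)=4$ or $v(Y^4)\ge8$, and $(X^4-1)+Y^4$ has valuation $4$, $5$, or at least $7$. But $v(24)=6$. $\square$

\bigskip
\noindent{\it Proof of Theorem 1.2.} If $2$ is inert, then $M$ is empty, and $E(\Omega)$ is bounded by Proposition 5.1 and Lemma 5.2. As $C$ has a finite map to $E$, the set $C(\Omega)$ is bounded and so finite. If $2$ is ramified and $m\not\equiv10,14$ (mod $16$), then $\varepsilon'=-1$ in Proposition 3.2, and Proposition 5.3 applies.

Let $m\equiv10$ (mod $16$), so that $K_2=\Q_2(\sqrt{-10})$. With $t=\sqrt{-m}$, all but finitely many solutions in $\Omega$ satisfy $(x,y)^t=(-x,-y)$. Suppose that such a solution lies in $\Omega_c$ with $c$ odd. A completion of $\Omega_c$ above $2$ is unramified over $K_2$. Its Galois group is generated by the uniformizer $t$, which acts nontrivially and has $t^2\in\Q_2^\times$. This completion is therefore $K_2(\sqrt5)$. Then $X=\sqrt5\,x$ and $Y=\sqrt5\,y$ lie in $K_2$, contrary to Lemma 5.4. $\square$

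\bigskip
\noindent{\it Proof of Theorem 1.1b).} Since $[\Omega_f:K]\to\infty$, finitely many solutions can generate $\Omega_f$ for only finitely many $f$. By Theorem 1.2, two cases remain. In both, the prime $\wp_2$ of $K$ above $2$ is not principal, so a uniformizer of $K_2$ acts nontrivially on $\Sigma$. As $\Gal(\Omega_4/\Sigma)\cong(R_K/4R_K)^\times/\{\pm1\}$, the group $T$ acts faithfully on $\Omega_4$.

If $m\equiv14$ (mod $16$), Proposition 5.3 shows that all but finitely many solutions in $\Omega$ are fixed by the uniformizer $t=2+\sqrt{-m}$. For these, $K(x,y)$ does not even contain $\Sigma$.

If $m\equiv10$ (mod $16$) and $f=4c$, choose $t\ne1$ in $T$ with $\psi_{-1}(t)=\psi_2(t)=1$. This is possible since $|T|=8$. Then (3.2) holds with $\varepsilon=\varepsilon'=1$. All but finitely many solutions in $\Omega$ are fixed by $t$, and for these $K(x,y)$ does not contain $\Omega_4$. $\square$

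\section{Hilbert class fields without solutions.}

For odd $n$, let $r_k(n)$ be the number of integer solutions of $u^2+2v^2+kw^2=n$, and put
\[ a(n)=r_{32}(n)-\tfrac12r_8(n). \]
Tunnell [24] showed that these are the coefficients of a cusp form of weight $3/2$, and that for odd square-free $n$
\[ L(E^{(n)},1)=\frac{a(n)^2\beta}{4\sqrt n},\qquad \beta=\int_1^\infty\frac{dX}{\sqrt{X^3-X}}. \tag{6.1}\]
Here $\beta/\sqrt n$ is the real period of $E^{(n)}$, up to a power of $2$. By the theorems of Coates--Wiles and Rubin [21, Thm.~A], if an odd prime $q$ does not divide $a(n)$, then $E^{(n)}(\Q)$ is finite and the $q$-part of its Tate--Shafarevich group is trivial. Writing $\Sel$ for the $q^\infty$-Selmer group, we have
\[ q\nmid2a(n)\ \Longrightarrow\ \Sel(E^{(n)}/\Q)=0. \tag{6.2}\]

\head{Theorem 6.1.} Let $p\equiv3$ (mod $8$) be a prime and $K=\Q(\sqrt{-p})$. Suppose that $h(-p)$ is a power of an odd prime $q$ not dividing $a(p)$. Then (1.1) has no nontrivial solution in $\Sigma$.

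\pf Since $a(1)=1$, (6.2) gives
\[ \Sel(E/K)=\Sel(E/\Q)\oplus\Sel(E^{(p)}/\Q)=0. \]
The curve $E$ has additive reduction of type III at $2$, with component group of order $2$, and $\Sigma/\Q$ is unramified at $2$. Hence $E(\Sigma)$ has no nonzero point of odd order. With $G=\Gal(\Sigma/K)$, restriction is therefore an isomorphism
\[ H^1(K,E[q^\infty])\longrightarrow H^1(\Sigma,E[q^\infty])^G. \]
At each finite place $v$, the extension $\Sigma_w/K_v$ is unramified. So the kernel of $H^1(K_v,E)\to H^1(\Sigma_w,E)$ embeds in the first cohomology of the component group [17, Prop.~I.3.8], and has no $q$-torsion. It follows that $\Sel(E/\Sigma)^G\cong\Sel(E/K)=0$. As $G$ is a $q$-group, $\Sel(E/\Sigma)=0$. Thus $E(\Sigma)$ is a finite $2$-group.

The same is true of $E_0(\Sigma)$, where $E_0$ is the $2$-isogenous curve $v^2=1-u^4$. The points of $E_0(\Sigma)$ therefore generate an extension of $\Q$ unramified at all odd primes. It lies in $\Sigma$, so it is unramified at $2$ as well, and equals $\Q$. If $(x,y)$ solves (1.1) in $\Sigma$, then $(x,y^2)$ is a rational point of $E_0$. By Fermat's theorem on this curve, $xy=0$. $\square$

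\bigskip
\noindent{\it Proof of Theorem 1.3.} Sufficiency is [15, Thm.~1.1]. Only finitely many fields have class number $2$, so suppose that the class number is an odd prime $q$ and that $-d\not\equiv1$ (mod $8$). By genus theory, $d=p>3$ is a prime with $p\equiv3$ (mod $8$).

By Gauss's theorem, $p$ has $24h(-p)$ representations as a sum of three squares, all three being odd. Write these as $u^2+(v+w)^2+(v-w)^2=u^2+2v^2+2w^2$. Exactly one of $v,w$ is even, so $r_8(p)=12h(-p)$. Changing the signs of $u$ and $v$ shows that $4\mid r_{32}(p)$. Hence
\[ a(p)=r_{32}(p)-6h(-p)\equiv2\pmod4, \tag{6.3}\]
and $a(p)\ne0$. The bound of Iwaniec and Duke [6] gives $a(p)\ll_\delta p^{13/28+\delta}$, while $q=h(-p)\gg_\delta p^{1/2-\delta}$ by Siegel's theorem. For large $p$ we get $0<|a(p)|<q$, and Theorem 6.1 applies. $\square$

\section{Examples.}

Formula (6.3) makes Theorem 6.1 easy to check by hand.
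\begin{center}
\begin{tabular}{|c|c|c|c|l|}
\hline
$p$ & $h(-p)$ & $r_{32}(p)$ & $a(p)$ & nontrivial solutions in $\Sigma$\\ \hline
$59$ & $3$ & $20$ & $2$ & none\\
$83$ & $3$ & $20$ & $2$ & none\\
$131$ & $5$ & $36$ & $6$ & none\\
$283$ & $3$ & $12$ & $-6$ & exist (see Section 1)\\ \hline
\end{tabular}
\end{center}
The last row shows that the hypothesis $q\nmid a(p)$ cannot be omitted.

\bigskip
\noindent{\it Proof of Theorem 1.4.} Put $A=(n^2-1)/2$, a positive multiple of $8$. The numbers $\pm x,\pm y$ are the four distinct roots of $Z^4-nZ^2+A$. They are nonzero algebraic integers, and $x^4+y^4=n^2-2A=1$. The Galois group of $L=\Q(x,y)$ lies in the dihedral group of order $8$ generated by the sign changes and the interchange of $x$ and $y$.

The element $xy(x^2-y^2)$ has square $A(1-2A)<0$, so it generates $K$. Its stabilizer in the dihedral group is generated by $\sigma:(x,y)\mapsto(y,-x)$. Hence $L/K$ is cyclic. If an odd prime $\mathfrak q$ of $L$ were ramified over $K$, its inertia group would contain $\sigma^2$. This would give $2x\equiv2y\equiv0$ (mod $\mathfrak q$), contrary to (1.1).

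Next, $Z^2-nZ+A\equiv Z(Z-1)$ (mod $8$). By Hensel's lemma this polynomial has a root $\equiv1$ (mod $8$) in $\Z_2$, and that root is a square. So the completions of $L$ above $2$ are equal to $\Q_2(\sqrt A)$. Since $1-2A\equiv1$ (mod $8$), these are also the completions of $K$. Thus $L/K$ is abelian and unramified, and $L\subset\Sigma$.

If $n\equiv1$ (mod $16$), then $A/(n-1)=(n+1)/2$ is a $2$-adic square. Hence $A$ lies in any prescribed square class of $\Q_2^\times$ for infinitely many $n$. Each field $K$ arises from only finitely many $n$, by Siegel's theorem on integral points applied to the genus one curve $-mw^2=2(n^2-1)(2-n^2)$. $\square$

\head{Remark.} When $2$ does not split in $K$, the number $A$ is not a square. Then $\Q(xy,x^2-y^2)$ has degree $4$, and $\Gal(L/\Q)$ is the full dihedral group. These solutions therefore do not lie in the genus field. For instance, $n=-7$ gives the solution with $x^2,y^2=(-7\pm\sqrt{-47})/2$, which generates an unramified cyclic quartic extension of $\Q(\sqrt{-282})$.

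\section{References.}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

[1] A. Aigner, \"Uber die M\"oglichkeit von $x^4+y^4=z^4$ in quadratischen K\"orpern, Jahresber. Deutsch. Math.-Verein. 43 (1934), 226--229.

[2] A. Burungale, W. He, Y. Tian and X. Ye, Mod $\ell$ non-vanishing of self-dual Hecke $L$-values over CM fields and applications, arXiv:2508.19706.

[3] C.J. Bushnell and G. Henniart, {\it The Local Langlands Conjecture for $GL(2)$}, Springer, 2006.

[4] C. Cornut and V. Vatsal, Nontriviality of Rankin--Selberg $L$-functions and CM points, in {\it $L$-functions and Galois Representations}, Cambridge University Press, 2007, 121--186.

[5] D.A. Cox, {\it Primes of the Form $x^2+ny^2$}, Wiley, 1989.

[6] W. Duke, Hyperbolic distribution problems and half-integral weight Maass forms, Invent. Math. 92 (1988), 73--90.

[7] D.K. Faddeev, Group of divisor classes on the curve defined by the equation $x^4+y^4=1$, Soviet Math. Dokl. 1 (1960), 1149--1151.

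[8] E. Gonz\'alez-Jim\'enez, Quadratic points on the Fermat quartic over number fields, arXiv:2602.01398.

[9] B.H. Gross, Local orders, root numbers, and modular curves, Amer. J. Math. 110 (1988), 1153--1182.

[10] K. Henriot, Nair--Tenenbaum bounds uniform with respect to the discriminant, Math. Proc. Cambridge Philos. Soc. 152 (2012), 405--424; erratum, 157 (2014), 375--377.

[11] R. Holowinsky, Sieving for mass equidistribution, Ann. of Math. 172 (2010), 1499--1516.

[12] H. Iwaniec and E. Kowalski, {\it Analytic Number Theory}, Amer. Math. Soc., 2004.

[13] I. Khayutin, Joint equidistribution of CM points, Ann. of Math. 189 (2019), 145--276.

[14] N. Koblitz, {\it Introduction to Elliptic Curves and Modular Forms}, 2nd ed., Springer, 1993.

[15] R. Lynch and P. Morton, The quartic Fermat equation in Hilbert class fields of imaginary quadratic fields, Int. J. Number Theory 11 (2015), 1961--2017; arXiv:1410.3008.

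[16] B. Mazur, Rational points of abelian varieties with values in towers of number fields, Invent. Math. 18 (1972), 183--266.

[17] J.S. Milne, {\it Arithmetic Duality Theorems}, Academic Press, 1986.

[18] P. Morton, Solutions of diophantine equations as periodic points of $p$-adic algebraic functions, I, New York J. Math. 22 (2016), 715--740.

[19] J. Nekov\'a\v r, Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two, Canad. J. Math. 64 (2012), 588--668.

[20] D.E. Rohrlich, On $L$-functions of elliptic curves and anticyclotomic towers, Invent. Math. 75 (1984), 383--408.

[21] K. Rubin, Tate--Shafarevich groups and $L$-functions of elliptic curves with complex multiplication, Invent. Math. 89 (1987), 527--559.

[22] H. Saito, On Tunnell's formula for characters of $GL(2)$, Compositio Math. 85 (1993), 99--108.

[23] J.H. Silverman, {\it Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.

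[24] J.B. Tunnell, A classical Diophantine problem and modular forms of weight $3/2$, Invent. Math. 72 (1983), 323--334.

[25] J.B. Tunnell, Local $\epsilon$-factors and characters of $GL(2)$, Amer. J. Math. 105 (1983), 1277--1307.

[26] V. Vatsal, Uniform distribution of Heegner points, Invent. Math. 148 (2002), 1--46.

\endgroup

\end{document}
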